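\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}

\title{$k$-dimensional transversals for locally fat sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a sharp fractional Helly theorem and a $(p,k+2)$-theorem for $k$-flats intersecting locally fat sets, which need not be convex. Call a set $K\subset\R^d$ $\gamma$-dense if it fills at least a $\gamma$-fraction of every ball that is centered in $K$ and has radius at most $\diam K$. We show that if $q\ge k+2$ and an $\alpha$-fraction of the $q$-tuples of a finite family of $\gamma$-dense sets have a $k$-transversal, then one $k$-flat meets an $\Omega_d(\gamma\alpha^{1/(q-k-1)})$-fraction of the family. The order of this bound is optimal in both $\alpha$ and $\gamma$. This strengthens a theorem of Jung and P\'alv\"olgyi on fat convex sets. We also prove both of their conjectures: with respect to $\rho$-fat convex sets there are weak $\varepsilon$-nets consisting of $O_{d,\rho}(\varepsilon^{-2}\log(2/\varepsilon))$ $k$-flats, and every family of compact $\rho$-fat convex sets with the $(p,k+2)$-property can be hit by $O_{d,\rho}(p^{2k+2}\log p)$ $k$-flats.
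\end{abstract}

\section{Introduction}\label{sec:intro}

Let $0\le k<d$. A \emph{$k$-transversal} of a family $\F$ of subsets of $\R^d$ is a $k$-flat, that is, an affine subspace of dimension $k$, which meets every member of $\F$. A collection of $k$-flats \emph{hits} $\F$ if each member of $\F$ meets at least one of them. By the fractional Helly theorem of Katchalski and Liu~\cite{KL}, if a positive fraction of the $(d+1)$-tuples of a finite family of convex sets have a $0$-transversal, then so does a subfamily of linear size. Alon and Kalai~\cite{AKa} obtained the same for hyperplanes. For $0<k<d-1$, a construction of Alon, Kalai, Matou\v{s}ek and Meshulam~\cite{AKMM} rules out such a theorem, whatever the size of the tuples.

The intermediate dimensions therefore call for a restriction on the sets. Matou\v{s}ek~\cite{Mat04} showed that tuples of size $(k+1)(d-k)+1$ work for semialgebraic sets of bounded complexity. Jung and P\'alv\"olgyi used a metric restriction. Writing $B(x,r)$ for a closed ball, call $K$ \emph{$\rho$-fat} if $B(x,r)\subseteq K\subseteq B(x,\rho r)$ for some $x$ and some $r>0$.

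\begin{theorem}[Jung and P\'alv\"olgyi \cite{JP}]\label{thm:JP}
Given $d$, $\rho$ and $\alpha>0$, there is a $\beta>0$ such that whenever an $\alpha$-fraction of the $(k+2)$-tuples of a finite family $\F$ of $\rho$-fat convex sets in $\R^d$ have a $k$-transversal, some $k$-flat meets at least $\beta|\F|$ members of $\F$.
\end{theorem}

We show that convexity is not needed if fatness is required at every scale. Throughout, the members of our families are compact and have more than one point, and they may be repeated.\footnote{Compactness loses nothing in Theorem~\ref{thm:JP}. Each set can be replaced by the convex hull of its inner ball and of finitely many of its points that witness the transversals.} We call a set $K\subset\R^d$
\begin{itemize}
\item \emph{$\gamma$-dense} if $\vol(K\cap B(y,t))\ge\gamma\vol(B(y,t))$,
\item \emph{$\rho$-plump} if $K\cap B(y,t)$ contains a ball of radius $t/\rho$,
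\end{itemize}
in both cases for all $y\in K$ and all $0<t\le\diam K$. Neither notion is new. The first is de Berg's local fatness~\cite{dB} without its connectivity requirement, and it is the property of fat convex sets that is singled out in~\cite{JP}. The second comes from geometric analysis (see~\cite{Vai}), where it is also known as the corkscrew condition. Such sets may have holes or be disconnected. A $\rho$-plump set is $\rho^{-d}$-dense, and a $\rho$-fat convex set is $2\rho$-plump and $\Omega_d(\rho^{1-d})$-dense (Claim~\ref{cl:convex}).

\begin{theorem}\label{thm:FH}
For every $d$ there is a $c_d>0$ such that the following is true for all $0\le k<d$ and $q\ge k+2$. If $\F$ is a family of $n\ge q$ $\gamma$-dense sets in $\R^d$ and at least $\alpha\binom nq$ of its $q$-tuples have a $k$-transversal, then some $k$-flat meets at least
\[
c_d\,\gamma\,\alpha^{1/(q-k-1)}\,n
\]
members of $\F$.
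\end{theorem}

For fixed $d$ and $q$, and all small enough $\alpha$ and $\gamma$, this is best possible up to a constant factor (Theorem~\ref{thm:sharp}). The condition $q\ge k+2$ is necessary, as any $k+1$ sets have a $k$-transversal. For $\rho$-fat convex sets we obtain Theorem~\ref{thm:JP} with $\beta=\Omega_d(\alpha/\rho^{d-1})$. No value of $\beta$ is given in~\cite{JP}. Linearity in $\alpha$ is implicit in the induction used there, but that induction passes through spherically convex sets and squares the fatness parameter in each spherical step. Our proof, in Section~\ref{sec:fh}, needs no induction and also gives a colorful version.

One cannot simply omit convexity from Theorem~\ref{thm:JP}. Take distinct points $x_S\in[0,1]$ for the $q$-subsets $S$ of $[n]$, and let $K_i=[2\cdot4^i,4^{i+1}]\cup\{x_S: i\in S\}$. These subsets of $\R$ are $3$-fat, any $q$ of them share a point, and no $q+1$ do.

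\medskip

Our second topic is hitting the whole family. We say that $\F$ has the \emph{$(p,q)$-property} (for $k$-flats) if any $p$ of its members include $q$ that have a $k$-transversal. For convex sets and $p\ge q\ge d+1$, this property bounds the number of $k$-flats needed to hit $\F$ when $k=0$, by Alon and Kleitman~\cite{AKl}, and when $k=d-1$, by Alon and Kalai~\cite{AKa}. Jung and P\'alv\"olgyi deduced from Theorem~\ref{thm:JP} that for balls the $(p,k+2)$-property suffices for every $k$, and they proposed the following.

\begin{conjecture}[Jung and P\'alv\"olgyi \cite{JP}]\label{conj:JP}
Every family of compact $\rho$-fat convex sets in $\R^d$ with the $(p,k+2)$-property can be hit by a number of $k$-flats that is bounded in terms of $p$, $d$ and $\rho$.
\end{conjecture}

The case of sets of comparable size reduces to balls, as explained in~\cite{JP}. For sets of arbitrary size and $0<k<d-1$, the conjecture was left open there even with $k+2$ replaced by any larger constant, and we know of no later solution. We prove it with a polynomial bound, again without convexity.

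\begin{theorem}\label{thm:pq}
Let $0\le k<d$ and $p\ge q\ge k+2$. Every (possibly infinite) family of $\rho$-plump sets in $\R^d$ with the $(p,q)$-property can be hit by
\[
O_d\Big(\rho^{3d}\,p^{\frac{2(q-1)}{q-k-1}}\log(\rho p)\Big)
\]
$k$-flats. In particular, Conjecture~\ref{conj:JP} holds with $O_{d,\rho}(p^{2k+2}\log p)$ flats.
\end{theorem}

What was lacking in~\cite{JP} is a weak $\varepsilon$-net theorem, and its existence is the closing conjecture of that paper. For lines and arbitrary convex sets in $\R^3$ there is none, by a result of Cheong, Goaoc and Holmsen~\cite{CGH}. The next theorem confirms the conjecture, with an exponent of $\varepsilon$ that depends on neither $k$ nor $d$.

\begin{theorem}\label{thm:net}
Let $\mu$ be a finitely supported probability measure on the $k$-flats of $\R^d$, let $\rho\ge1$ and $0<\varepsilon\le1$. There are $O_d(\rho^d\varepsilon^{-2}\log(2/\varepsilon))$ $k$-flats that together hit every $\rho$-plump set $K$ with $\mu(\{L: L\cap K\ne\emptyset\})\ge\varepsilon$.
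\end{theorem}

Theorem~\ref{thm:net} is proved in Section~\ref{sec:net}. In Section~\ref{sec:pq} we derive Theorem~\ref{thm:pq} and its colorful version. We also show there that Theorems~\ref{thm:pq} and~\ref{thm:net} fail for $\gamma$-dense sets, which is why we work with two notions of local fatness.

In a related line of work, one assumes only that every infinite subfamily includes $k+2$ sets with a $k$-transversal, and concludes that finitely many $k$-flats hit the family. Such theorems were proved by Keller and Perles~\cite{KP} for near-balls and by Chakraborty, Ghosh and Nandi~\cite{CGN} for fat convex sets, while Chakraborty and Ghosh~\cite{CG} showed that there is none for lines and arbitrary convex sets in $\R^3$. Results of this type give no bound on the number of flats. In the other direction, Jung and P\'alv\"olgyi~\cite{JPinf} proved that a fractional Helly theorem and a $(p,q)$-theorem together imply the infinite version. Hence Theorems~\ref{thm:FH} and~\ref{thm:pq} also extend the theorem of~\cite{CGN} to $\rho$-plump sets.

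\section{Fractional Helly Theorems}\label{sec:fh}

We obtain Theorem~\ref{thm:FH} from a weighted statement, which is colorful in the sense of B\'ar\'any, Fodor, Montejano, Oliveros and P\'or~\cite{BFMOP}. For $q=k+2$ and uniform distributions it contains the colorful form of Theorem~\ref{thm:JP} given in~\cite{JP}. Put
\[
a_d=(3d)^{-d^2}\qquad\text{and}\qquad c_d=\frac{a_d}{d+1}.
\]

\begin{theorem}\label{thm:CFH}
Let $0\le k<d$ and $q\ge k+2$. Let $K_1,\dots,K_q$ be independent random $\gamma$-dense sets in $\R^d$, each taking finitely many values. Suppose that $\Pr(K_i\cap L\neq\emptyset)\le\beta$ for every $i$ and every $k$-flat $L$. Then
\[
\Pr(K_1,\dots,K_q\text{ have a $k$-transversal})\le\Big(\frac{\beta}{c_d\gamma}\Big)^{q-k-1}.
\]
\end{theorem}

Before the proof, we check that fat convex sets are covered.

\begin{claim}\label{cl:convex}
A $\rho$-fat convex set $K\subset\R^d$ is $2\rho$-plump and $\Omega_d(\rho^{1-d})$-dense.
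\end{claim}

\begin{proof}
Let $B(x,r)\subseteq K\subseteq B(x,\rho r)$ and $D=\diam K\le2\rho r$. For $y\in K$ and $0<t\le D$, the set $K'=y+\frac tD(K-y)$ lies in $K\cap B(y,t)$, and it contains a ball of radius $rt/D\ge t/(2\rho)$. Some point of $K$ is at distance at least $D/2$ from $x$, so $K$ contains a cone of height $D/2$ over a $(d-1)$-dimensional ball of radius $r$. Thus $\vol K'=(t/D)^d\vol K=\Omega_d(\rho^{1-d}t^d)$.
\end{proof}

For every set $K$ fix a point $x_K\in K$, and let $B_K=B(x_K,3\diam K)$. Note that $B_K\supseteq B(y,2\diam K)$ for every $y\in K$. Given a $(k+1)$-tuple $(K_i)_{i\in I}$, choose points $u_i\in B_{K_i}$ uniformly and independently. Their affine hull is almost surely a $k$-flat, which we call the \emph{random flat} of the tuple. We say that the tuple \emph{captures} a set $K$ if its random flat meets $K$ with probability at least $a_d\gamma$.

The next claim is the geometric part of the proof. It is a weighted form of the classical argument with a simplex of maximum volume. For $k=0$ it amounts to choosing the smallest set, as in~\cite{JP}.

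\begin{claim}\label{cl:capture}
If the $\gamma$-dense sets $K_1,\dots,K_q$ have a $k$-transversal, then there is an $I\subset[q]$ of size $k+1$ such that $(K_i)_{i\in I}$ captures $K_j$ for every $j\notin I$.
\end{claim}

\begin{proof}
Let $D_i=\diam K_i$, pick points $y_i\in K_i$ on the transversal, and let $r\le k$ be the dimension of their affine hull. Choose $J\subset[q]$ of size $r+1$ to maximize
\[
\frac{\vol_r(\conv\{y_i:i\in J\})}{\prod_{i\in J}D_i},
\]
where the $0$-dimensional volume of a point is $1$. The maximum is positive. Let $I$ be any set of $k+1$ indices containing $J$, and fix $j\notin I$.

Write $y_j=\sum_{i\in J}\lambda_iy_i$ with $\sum_{i\in J}\lambda_i=1$. Replacing the vertex $y_i$ by $y_j$ multiplies the volume of the simplex by $|\lambda_i|$, so the choice of $J$ gives $|\lambda_i|D_i\le D_j$ for all $i\in J$. Let $t=|\lambda_h|D_h$ be the largest of the numbers $|\lambda_i|D_i$. Then $0<t\le D_j$.

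With probability $(3d)^{-dr}$ we have $|u_i-y_i|\le D_i/d$ for all $i\in J\setminus\{h\}$. Fix any such values of these $u_i$. The vector $v=\sum_{i\in J\setminus\{h\}}\lambda_i(u_i-y_i)$ then has length at most $rt/d\le t$. The point
\[
u=\sum_{i\in J}\lambda_iu_i=y_j+v+\lambda_h(u_h-y_h)
\]
lies on the random flat, and it is uniformly distributed in a ball of radius $3t$. Since $B_{K_h}\supseteq B(y_h,2D_h)$, this ball contains $B(y_j+v,2t)$, and hence $B(y_j,t)$. As $K_j$ is $\gamma$-dense, the conditional probability of $u\in K_j$ is at least $3^{-d}\gamma$. Altogether, the random flat meets $K_j$ with probability at least $(3d)^{-d(r+1)}\gamma\ge a_d\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CFH}]
Fix $I\subset[q]$ of size $k+1$, and condition on the sets $(K_i)_{i\in I}$. Let $F$ be their random flat, chosen independently of the other sets. For $j\notin I$ we have
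\[
a_d\gamma\cdot\Pr\big((K_i)_{i\in I}\text{ captures }K_j\big)\le\Pr(F\cap K_j\ne\emptyset)\le\beta.
\]
By independence, all the $K_j$ with $j\notin I$ are captured with probability at most $(\beta/(a_d\gamma))^{q-k-1}$. The number of choices of $I$ is
\[
\binom q{k+1}=\prod_{i=1}^{q-k-1}\frac{k+1+i}{i}\le(d+1)^{q-k-1},
\]
so Claim~\ref{cl:capture} and the union bound finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FH}]
Draw $K_1,\dots,K_q$ from $\F$ uniformly and independently. If fewer than $q$ different members were drawn, add further members at random until there are $q$. By symmetry, the result is a uniformly random $q$-tuple of $\F$. Hence $K_1,\dots,K_q$ have a $k$-transversal with probability at least $\alpha$. If $\beta n$ is the largest number of members met by a $k$-flat, Theorem~\ref{thm:CFH} gives $\alpha\le(\beta/(c_d\gamma))^{q-k-1}$.
\end{proof}

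We close the section with a matching construction.

\begin{theorem}\label{thm:sharp}
Let $0\le k<d$ and $q\ge k+2$, and let $\alpha,\gamma>0$ be small enough in terms of $d$ and $q$. There are arbitrarily large finite families of $\gamma$-dense sets in $\R^d$ in which at least an $\alpha$-fraction of the $q$-tuples have a $k$-transversal, while every $k$-flat meets only an $O_{d,q}(\gamma\alpha^{1/(q-k-1)})$-fraction of the members.
\end{theorem}

\begin{proof}
Let $\ell=d-k$. An integer $b\ge2$ and a real $N\ge1$ will be chosen at the end. For $j\in[q]$ put
\[
\eta_j=(2b)^{-j},\qquad P_j=\eta_j\mathbb Z+[0,\eta_j/b],\qquad S_j=\big(P_j\cap[0,1)\big)\times[0,1]^{\ell-1}.
\]
The set $S_j\subset\R^\ell$ is compact and has volume $1/b$. A closed interval of length $2\eta_j$ contains a whole component of any translate of $P_j$, and this component has length $2\eta_{j+1}$. Since $2\eta_1\le1/2$, it follows that
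\begin{equation}\label{eq:combs}
\text{any translates of $P_1,\dots,P_q$ have a common point in $[0,1/2]$.}
\end{equation}
Choose $z\in[0,1]^k$, $y\in[0,N]^\ell$ and $j\in[q]$ uniformly and independently, and for $\delta\ge0$ consider the random set
\[
K^\delta=(z+[0,\delta]^k)\times(y+S_j)\subset\R^k\times\R^\ell.
\]

\textbf{Density:} For $\delta>0$, stretching $\R^k$ by the factor $1/\delta$ preserves transversals and turns $K^\delta$ into a translate of $[0,1]^k\times S_j$. We check that this set is $\Omega_d(1/b)$-dense. A ball of radius $t\le\sqrt d$ contains the concentric cube of side $2s$, where $s=t/\sqrt d\le1$. So it is enough to see that for $x\in P_j\cap[0,1)$, the set $P_j\cap[0,1)\cap[x-s,x+s]$ has length at least $s/(4b)$. If $s\le4\eta_j$, the component of $x$ contributes at least $\min(s,\eta_j/b)\ge s/(4b)$. Otherwise $[0,1]\cap[x-s,x+s]$ contains at least $s/\eta_j-2\ge s/(2\eta_j)$ full periods of $P_j$, each contributing $\eta_j/b$.

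\textbf{Flats meet few sets:} Every $k$-flat meets $K^0$ with probability at most $1/(bN^\ell)$. Indeed, the graph of an affine map $A\colon\R^k\to\R^\ell$ meets $K^0$ only if $y\in A(z)-S_j$, and every other $k$-flat projects to a null set of $\R^k$. We claim that for some $\delta>0$, every $k$-flat meets $K^\delta$ with probability at most $2/(bN^\ell)$. Otherwise there are counterexamples $L_i$ for $\delta=1/i$, $i=1,2,\dots$. They all meet a fixed compact set, so after passing to a subsequence they converge to a $k$-flat $L$. By Fatou's lemma, with probability at least $2/(bN^\ell)$ the flat $L_i$ meets $K^{1/i}$ for infinitely many $i$. In that event $L$ meets $K^0$, a contradiction. Fix such a $\delta$.

\textbf{Many tuples have a transversal:} Take $q$ independent copies of $K^\delta$, with parameters $(z_i,y_i,j_i)$. The following event has probability at least some $a=a(d,q)>0$: we have $j_i=i$ for all $i$, the points $z_1,\dots,z_{k+1}$ span a simplex containing all the other $z_i$, and $y_1,\dots,y_{k+1}\in[N/2,N]^\ell$. In this event let $A$ be the affine map with $A(z_i)=y_i$ for $i\le k+1$. Then $A(z_i)\in[N/2,N]^\ell$ for all $i$. So with conditional probability $(2N)^{-\ell(q-k-1)}$ we have $A(z_i)-y_i\in[0,1/2)^\ell$ for all $i$. In that case \eqref{eq:combs} gives an $s\in[0,1/2]$ with $A(z_i)+se_1\in y_i+S_i$ for all $i$, and the graph of $A+se_1$ is a $k$-transversal.

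\smallskip
Now choose $b=\Theta_d(1/\gamma)$ so that the stretched sets are $\gamma$-dense, and define $N$ by $a(2N)^{-\ell(q-k-1)}=2\alpha$. Take $n$ independent copies of $K^\delta$ and let $n\to\infty$. By Chebyshev's inequality, with probability tending to $1$ at least an $\alpha$-fraction of the $q$-tuples have a $k$-transversal. The sets $\{(z,y,j):K^\delta\cap L\neq\emptyset\}$ are semialgebraic of complexity bounded independently of $L$, so they form a system of finite VC-dimension. By the uniform law of large numbers~\cite{VC}, with probability tending to $1$ no $k$-flat meets more than $3n/(bN^\ell)=O_{d,q}(\gamma\alpha^{1/(q-k-1)}n)$ of the copies.
\end{proof}

\section{\texorpdfstring{Pairs of flats and weak $\varepsilon$-nets}{Pairs of flats and weak epsilon-nets}}\label{sec:net}

This section proves Theorem~\ref{thm:net}. The $\varepsilon$-net theorem cannot be applied directly, since a fat convex set may touch an arbitrary subset of the tangent flats of a ball and miss the rest. We apply it to \emph{pairs} of flats instead. Suppose that two flats pass near a point $y\in K$, and that the gap between them at $y$ is not much smaller than their distance from $y$ and not much larger than $\diam K$. This gap is then a scale at which $K$ contains a ball close to both flats, and one of boundedly many perturbations of the first flat reaches that ball. The condition on the pair involves only $y$ and $\diam K$, so it has bounded VC-dimension. For points, weak nets were built from tuples of a strong net by Mustafa and Ray~\cite{MR}.

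We use the $\varepsilon$-net theorem in the following form; see also \cite[Section~10.2]{MatBook}.

\begin{theorem}[Haussler and Welzl \cite{HW}]\label{thm:HW}
Consider a probability measure on a finite set $X$ and a system of subsets of $X$ of VC-dimension at most $v$. For every $0<\delta\le1$, some $O_v(\delta^{-1}\log(2/\delta))$ points of $X$ meet every member of the system that has measure at least $\delta$.
\end{theorem}

Let $\pi\colon\R^d\to\R^k$ be one of the $\binom dk$ coordinate projections. The affine maps $f\colon\R^k\to\R^d$ with $\pi\circ f=\mathrm{id}$ form an affine space of dimension
\[
m=(k+1)(d-k).
\]
Let $\mathcal A_\pi$ be the set of those that are $d$-Lipschitz. We identify $f\in\mathcal A_\pi$ with its image, which is a $k$-flat. Every $k$-flat belongs to some $\mathcal A_\pi$. To see this, write a basis of its direction space as a $d\times k$ matrix, and let $\pi$ select the rows of a $k\times k$ minor of largest absolute value. By Cramer's rule, all entries of the linear part of the corresponding $f$ lie in $[-1,1]$, so $f$ is $d$-Lipschitz.

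Fix $\pi$. For $y\in\R^d$ and $\Delta>0$, write $z=\pi(y)$ and define
\[
R(y,\Delta)=\Big\{(f,g)\in\mathcal A_\pi^2:\ \tfrac1m|f(z)-y|\le|f(z)-g(z)|\le(2d+2)\Delta\Big\}.
\]
The first two claims show that a set met by many flats gives rise to many such pairs. They hold for every set $K$.

\begin{claim}\label{cl:triple}
Suppose that $f_1,\dots,f_{m+2}\in\mathcal A_\pi$ pass through the points $y_1,\dots,y_{m+2}\in K$, respectively. Then $(f_j,f_l)\in R(y_i,\diam K)$ for some distinct indices $i,j,l$.
\end{claim}

\begin{proof}
The $m+2$ maps are affinely dependent. Solving a dependence for a map $f_i$ whose coefficient has the largest absolute value, we get
\[
f_i=\sum_{h\ne i}\lambda_hf_h,\qquad\sum_{h\ne i}\lambda_h=1,\qquad|\lambda_h|\le1.
\]
Let $z=\pi(y_i)$, so that $f_i(z)=y_i$. Take any $j\ne i$, and let $l\notin\{i,j\}$ maximize $|f_l(z)-f_j(z)|$. Then
\[
|y_i-f_j(z)|=\Big|\sum_{h\ne i,j}\lambda_h\big(f_h(z)-f_j(z)\big)\Big|\le m\,|f_l(z)-f_j(z)|.
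\]
Moreover, for every $h$ we have $f_h(\pi(y_h))=y_h$, and so
\[
|f_h(z)-y_i|\le d\,|\pi(y_i)-\pi(y_h)|+|y_h-y_i|\le(d+1)\diam K.
\]
Applying this to $h=j$ and $h=l$ gives $|f_j(z)-f_l(z)|\le(2d+2)\diam K$.
\end{proof}

\begin{claim}\label{cl:manypairs}
Let $\mu$ be a finitely supported probability measure on $\mathcal A_\pi$. If the flats meeting $K$ have measure at least $\varepsilon>0$, then there is a $y\in K$ with
\[
(\mu\times\mu)\big(R(y,\diam K)\big)\ge\frac{\varepsilon^2}{(m+2)^3}.
\]
\end{claim}

\begin{proof}
Let $\mu_K$ be $\mu$ conditioned on meeting $K$, and on each flat $f$ in its support fix a point $y(f)\in K$. Draw $f_1,\dots,f_{m+2}$ independently from $\mu_K$. The events $(f_j,f_l)\in R(y(f_i),\diam K)$, for distinct $i,j,l$, all have the same probability, and by Claim~\ref{cl:triple} one of them always occurs. So each has probability at least $(m+2)^{-3}$. Averaging over $f_i$, we find a $y\in K$ with $(\mu_K\times\mu_K)(R(y,\diam K))\ge(m+2)^{-3}$. The claim follows, as $\mu\ge\varepsilon\mu_K$.
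\end{proof}

Plumpness enters only in the next step.

\begin{claim}\label{cl:perturb}
For all $f,g\in\mathcal A_\pi$ and $\rho\ge1$ there is a collection $\T(f,g)$ of $O_d(\rho^d)$ $k$-flats with the following property. If $K$ is $\rho$-plump and $(f,g)\in R(y,\diam K)$ for some $y\in K$, then a member of $\T(f,g)$ meets $K$.
\end{claim}

\begin{proof}
Let $W\subset\R^d$ be a set of $O_d(\rho^d)$ points such that every point of $B(0,(m+1)\sqrt d)$ is within distance $1/((2d+2)\rho)$ of $W$. For each $w\in W$ and each standard basis vector $e$ of $\R^d$, the map
\[
f_{e,w}\colon\R^k\to\R^d,\qquad f_{e,w}(z)=f(z)+\langle g(z)-f(z),e\rangle\,w
\]
is affine. Put a $k$-flat containing its image into $\T(f,g)$.

Let $K$ and $y$ be as in the statement, and let $z=\pi(y)$ and $s=|g(z)-f(z)|$. If $s=0$, then $f(z)=y$, and all our flats contain $y$. Otherwise $t=s/(2d+2)$ satisfies $0<t\le\diam K$, so $K\cap B(y,t)$ contains a ball $B(x,t/\rho)$. Its center satisfies
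\[
|x-f(z)|\le|x-y|+|y-f(z)|\le t+ms\le(m+1)s.
\]
Choose $e$ such that $\sigma=\langle g(z)-f(z),e\rangle$ has $s/\sqrt d\le|\sigma|\le s$. The vector $w^*=(x-f(z))/\sigma$ has length at most $(m+1)\sqrt d$. For the point $w\in W$ nearest to it,
\[
|f_{e,w}(z)-x|=|\sigma|\,|w-w^*|\le\frac{s}{(2d+2)\rho}=\frac t\rho.
\]
Thus $f_{e,w}(z)\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Assume first that $\mu$ is supported in a single $\mathcal A_\pi$. Regard a pair $(f,g)$ as a point of $\R^{2m}$. For fixed $y$, the vectors $f(z)$ and $g(z)$ are affine functions of this point. So, after squaring, $R(y,\Delta)$ is cut out of $\mathcal A_\pi^2$ by two polynomial inequalities of degree at most two. The system of all the sets $R(y,\Delta)$ therefore has VC-dimension $O_d(1)$ \cite[Section~10.3]{MatBook}.

Apply Theorem~\ref{thm:HW} to $\mu\times\mu$ with $\delta=\varepsilon^2/(m+2)^3$. We get a set $\mathcal N$ of $O_d(\varepsilon^{-2}\log(2/\varepsilon))$ pairs. If $K$ is as in the theorem, then by Claim~\ref{cl:manypairs} some $(f,g)\in\mathcal N$ lies in $R(y,\diam K)$ for some $y\in K$. By Claim~\ref{cl:perturb}, a member of $\T(f,g)$ meets $K$. So $\bigcup_{(f,g)\in\mathcal N}\T(f,g)$ is the required collection.

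In general, apply this to $\mu$ conditioned on each $\mathcal A_\pi$ of positive measure, with $\varepsilon/\binom dk$ in place of $\varepsilon$, and take the union. This works because for every $K$ as in the theorem there is a $\pi$ such that the members of $\mathcal A_\pi$ meeting $K$ have measure at least $\varepsilon/\binom dk$.
\end{proof}

\section{\texorpdfstring{$(p,q)$}{(p,q)}-theorems}\label{sec:pq}

We prove Theorem~\ref{thm:pq} together with the following colorful version. For balls and $q=k+2$ it appears in~\cite{JP}, without an explicit bound.

\begin{theorem}\label{thm:Cpq}
Let $0\le k<d$ and $p\ge q\ge k+2$, and let $\F_1,\dots,\F_p$ be nonempty families of $\rho$-plump sets in $\R^d$. Suppose that every choice $K_1\in\F_1,\dots,K_p\in\F_p$ includes $q$ sets with a $k$-transversal. Then some $\F_i$ can be hit by $O_d(\rho^{3d}p^{2q/(q-k-1)}\log(\rho p))$ $k$-flats.
\end{theorem}

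Both proofs follow the scheme of Alon and Kleitman~\cite{AKl}. For a finite nonempty family $\F$, let $\tau(\F)$ be the least number of $k$-flats that hit it, and define the fractional transversal number $\tau^*(\F)$ by
\begin{equation}\label{eq:minimax}
\frac1{\tau^*(\F)}=\max_\mu\min_{K\in\F}\mu(\{L:L\cap K\ne\emptyset\})=\min_\nu\max_L\nu(\{K:K\cap L\ne\emptyset\}).
\end{equation}
Here $\mu$ ranges over the finitely supported probability measures on $k$-flats, and $\nu$ over the probability measures on $\F$. The second equality is the minimax theorem. It applies because the flats fall into finitely many classes according to the members they meet. For $\rho$-plump sets, Theorem~\ref{thm:net} now reads
\begin{equation}\label{eq:tau}
\tau(\F)=O_d\big(\rho^d\,\tau^*(\F)^2\log(2\tau^*(\F))\big).
\end{equation}
A bound on $\tau$ in terms of $\tau^*$ is the form in which the closing conjecture of~\cite{JP} is stated.

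It remains to bound $\tau^*$. We use a Tur\'an-type count, as Keller, Smorodinsky and Tardos~\cite{KST} did for points and convex sets.

\begin{claim}\label{cl:taustar}
Let $p\ge q\ge k+2$ and $s=q-k-1$. For finite nonempty families of $\gamma$-dense sets in $\R^d$, the following hold.
\begin{enumerate}
\item[(a)] If $\F$ has the $(p,q)$-property, then $\tau^*(\F)=O_d(p^{(q-1)/s}/\gamma)$.
\item[(b)] If every choice $K_1\in\F_1,\dots,K_p\in\F_p$ includes $q$ sets with a $k$-transversal, then $\tau^*(\F_i)=O_d(p^{q/s}/\gamma)$ for some $i$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $\beta=1/\tau^*(\F)$, and draw $K_1,\dots,K_{2sp}$ independently from a measure $\nu$ that is optimal in \eqref{eq:minimax}. Call a set of $q$ indices an \emph{edge} if the corresponding sets have a $k$-transversal.

Any $sp$ indices contain an edge. If they carry at least $p$ different members of $\F$, this is the $(p,q)$-property. If not, some member appears at least $s+1=q-k$ times. Then $q-k$ of its indices and any $k$ further indices carry at most $k+1$ different members, so they form an edge.

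Consequently there are always more than $sp$ edges, since otherwise deleting one index from each would leave $sp$ indices without an edge. Comparing this with the expected number of edges, which Theorem~\ref{thm:CFH} bounds, we get
\[
p\le\binom{2sp}{q}\Big(\frac\beta{c_d\gamma}\Big)^s\le(2ep)^q\Big(\frac\beta{c_d\gamma}\Big)^s.
\]
As $q/s\le k+2\le d+1$, this gives $1/\beta\le(2e)^{d+1}p^{(q-1)/s}/(c_d\gamma)$.

(b) Let $\beta=\max_i1/\tau^*(\F_i)$, and draw the sets $K_i\in\F_i$ independently from measures that are optimal in \eqref{eq:minimax}. Some $q$ of them always have a $k$-transversal. By Theorem~\ref{thm:CFH} and the union bound, $1\le p^q(\beta/(c_d\gamma))^s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pq} and~\ref{thm:Cpq}]
For finite families, apply Claim~\ref{cl:taustar} with $\gamma=\rho^{-d}$ and substitute the result into \eqref{eq:tau}.

For infinite families it suffices to show that if $C$ $k$-flats cannot hit a family, then they cannot hit one of its finite subfamilies. Let $X$ be the one-point compactification of the space of $k$-flats, where the added point is regarded as meeting no set. For a compact $K$, the $k$-flats meeting $K$ form a compact set. So the $C$-tuples in which some entry meets $K$ form a closed subset of the compact space $X^C$. If these closed sets have empty intersection, then so do finitely many of them.

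Finally, Conjecture~\ref{conj:JP} is the case $q=k+2$, by Claim~\ref{cl:convex}.
\end{proof}

Although density is enough for the fractional Helly theorem, it does not give a $(p,q)$-theorem.

\begin{claim}\label{cl:densefails}
For every $d$ there is a $\gamma>0$ such that for all $q\ge2$ and $k<d$ there is a family of $\gamma$-dense sets in $\R^d$ in which any $q$ members share a point, but which cannot be hit by finitely many $k$-flats.
\end{claim}

\begin{proof}
Take all $\gamma$-dense subsets of $[0,1]^d$ of volume greater than $1-1/q$. Any $q$ of them share a point. Given a finite collection $\T$ of $k$-flats, we construct a member that avoids them.

Cut $[0,1]^d$ into closed cells of side $2^{-n}$, and delete the cells that meet a flat of $\T$. Their total volume is $O_d(|\T|2^{-n})$. Then, for $j=n-1,\dots,0$ in turn, empty every dyadic cube of side $2^{-j}$ in which less than a quarter of the cells remain. Each round multiplies the deleted volume by at most $4/3$. So the deleted volume ends up as $O_d(|\T|(2/3)^n)$, which is less than $1/q$ for large $n$.

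Let $K$ be the union of the remaining cells. A dyadic cube that contains a remaining cell is at least a quarter full. Indeed, this was so after its own round, and a later round either empties it or leaves it unchanged. For $y\in K$ and $0<t\le\sqrt d$, take a remaining cell containing $y$, and a dyadic cube $Q\ni y$ with $t/2<\diam Q\le t$ that contains this cell or is contained in it. Then $\vol(K\cap B(y,t))\ge\frac14\vol Q=\Omega_d(t^d)$. Thus $K$ is $\gamma$-dense for a $\gamma$ depending only on $d$.
\end{proof}

By compactness, the finite subfamilies of this family have unbounded $\tau$, while for $q\ge k+2$ their $\tau^*$ is bounded by Claim~\ref{cl:taustar}. Hence Theorem~\ref{thm:net} also fails for dense sets.

We do not know the optimal exponents in Theorems~\ref{thm:pq} and~\ref{thm:net}. For balls, Theorem~\ref{thm:HW} applies to the flats themselves, as noted in~\cite{JP}, and Claim~\ref{cl:taustar} then shows that $O_d(p^{k+1}\log p)$ flats suffice under the $(p,k+2)$-property. A positive answer to the following would give the same order for plump sets, up to logarithmic factors.

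\begin{question}
Is $\tau(\F)=O_{d,\rho}\big(\tau^*(\F)\log^{O_d(1)}(2\tau^*(\F))\big)$ for every finite family $\F$ of $\rho$-plump sets in $\R^d$?
\end{question}

\end{document}
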